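\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{\mathcal R}
\newcommand\Lo{\mathcal L}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\Y{\mathcal Y}
\newcommand\E{\mathcal E}
\newcommand\Wu{\mathcal W^{\mathrm u}}
\newcommand\Wuu{\mathcal W^{\mathrm{uu}}}
\newcommand\eps{\varepsilon}
\newcommand\key[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{coex}{Coexistence Theorem}
\newtheorem*{discr}{Dimensional Discrepancy Theorem}
\newtheorem*{contr}{Contraction Lemma}
\newtheorem*{expan}{Expansion Lemma}
\newtheorem*{flip}{Flipping Lemma}
\newtheorem*{fullfam}{Full Family Theorem}

\begin{document}

\title{A short proof of the instability of Lorenz renormalization}
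\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martens and Winckler discovered that the renormalization of Lorenz maps can be
unstable inside a topological class: bounded and degenerate geometry coexist,
and the unstable manifold of the fixed point has more dimensions than a full
family. We give a short proof of both theorems. The real bounds come from a
metric in which the inverse branches contract wherever the critical point lies.
The fixed point and its unstable and strong unstable manifolds come from the
Contraction Mapping Theorem, applied to the renormalization equations in
implicit form. The proof covers all large return times, whatever their ratio,
and shows that the unstable manifold has dimension exactly three.
\end{abstract}

\maketitle

\section{Introduction}

Renormalization links the topology of a dynamical system to its geometry. For
unimodal maps of stationary type the link is as tight as it can be: a whole
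topological class converges to one fixed point, and the unstable directions of
that fixed point only change the topology (see \cite{FMP06} and its references).

Lorenz maps arise as return maps of flows, and their renormalization has been
studied with this picture in mind. Full families were constructed in
\cite{MdM01}, and fixed points and real bounds for various combinatorics in
\cite{W10,GW12,MW14,G12}. Martens and Winckler \cite{MW16} then showed that the
picture fails in two ways when both return times are long. Successive
renormalizations can degenerate within the topological class of a fixed point,
and the unstable manifold of this fixed point is larger than a full family. A
conjectural description for all stationary combinatorics is given in \cite{W18}.

The proof in \cite{MW16}, the only one known to us, has three long parts: a case
analysis of the Koebe space as the critical point approaches the boundary; a
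degree argument for the fixed point; and a construction of the unstable
manifolds by means of internal structures, asymptotics of the derivative of
renormalization, cone fields and graph transforms. Here the first part is
replaced by one contracting metric, and the other two by one system of equations
which is solved by iteration.

\subsection{Results}

Fix a critical exponent $\alpha>1$ and a number $0<\delta<\log\alpha$. Let $\T$
be the set of infinitely $(a,b)$--renormalizable Lorenz maps $f$ such that
$\R^kf\in\Lo_\delta$ for some $k\ge0$ (the definitions are in \S\ref{prelim}).
This bound on the distortion is the standing hypothesis of \cite{MW16}, where
$\delta<\frac12\log\alpha$; see the Degeneration Theorem and the Dichotomy of
that paper. Neither there nor here is it shown to be automatic. The following
theorems hold once $\min\{a,b\}$ exceeds a bound depending only on $\alpha$
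and~$\delta$. In \cite{MW16} the bound also depends on $a/b$.

\begin{coex}
Any two maps in $\T$ are topologically conjugate. The class $\T$ contains a
fixed point $f^\star$ of $\R$ and a nonempty relatively open set
$\U\not\ni f^\star$ with the following properties. For $f\in\U$ the maps $\R^kf$
degenerate: their critical points tend alternately to $0$ and $1$, faster than
any exponential. For $f\in\T\setminus\U$ the critical points stay away from $0$
and $1$, and $\{\R^kf\}$ is relatively compact in the $C^1$--topology.
\end{coex}

\begin{discr}
The unstable manifold $\Wu$ of $f^\star$ is three-dimensional, and $f^\star$ is
an accumulation point of $\Wu\cap\T$. Inside $\Wu$ lies a two-dimensional strong
unstable manifold $\Wuu$, which is a topologically full family and meets $\T$
only in $f^\star$.
\end{discr}

As in \cite{MW16}, these manifolds are Lipschitz graphs which a branch of
$\R^{-1}$ contracts exponentially to $f^\star$. The first theorem is proved in
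\S\ref{appl}, apart from the existence of $f^\star$, which is the subject of
\S\ref{fixed}. The second is proved in \S\ref{unstable}. That the dimension is
exactly three, and not just at least three, was conjectured in \cite{MW16}.

The mechanism behind both theorems is due to Martens and Winckler. From
\cite{MW16} we take the ideas behind the Expansion and Flipping Lemmas, the use
of monotone extensions, the relation between the critical points of $f$ and
$\R f$, and the balance $(\alpha/c)^b\approx(\alpha/(1-c))^a$ which locates the
fixed point. Whatever we need is proved anew. The iteration in \S\ref{fixed} is
close in spirit to an algorithm which Winckler \cite{W18} observed numerically
to contract. Implicit equations of this kind go back to Shilnikov \cite{S67},
and contractions on spaces of orbits to Perron and Irwin \cite{I70}. Estimating
differences in a weak norm on a set bounded in a stronger one is a standard
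remedy for loss of derivatives, cf.\ \cite{FMP06}. The argument against
wandering intervals follows Guckenheimer \cite{G79}. Apart from textbook facts
we import a single result, the criterion of \cite{MdM01} for a family to be
full. It is used only to see that $\Wuu$ is full.

\section{Preliminaries}\label{prelim}

This section fixes a notation which treats the two branches alike, and expresses
renormalization as a system of equations.

\subsection{The space of Lorenz maps}

Write $N\phi=D\log D\phi$ for the nonlinearity and
$S\phi=DN\phi-\frac12(N\phi)^2$ for the Schwarzian derivative. For a
diffeomorphism of $[0,1]$ put $\|\phi\|=\sup|N\phi|$. Then $D\phi(y)$ and
$D\phi(y)/D\phi(\tilde y)$ lie between $e^{-\|\phi\|}$ and $e^{\|\phi\|}$, and
$\|\phi^{-1}\|\le\|\phi\|e^{\|\phi\|}$. Recall from \cite{dMvS93} that a
diffeomorphism between intervals with $S<0$ expands their hyperbolic metrics and
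obeys the \key{minimum principle}: its derivative at an interior point of a
subinterval exceeds the smaller of its derivatives at the endpoints.

Throughout, $\{i,j\}=\{0,1\}$. Let $u_i\in(0,1]$ and $c\in(0,1)$, and let
$\phi_i$ be increasing $C^3$--diffeomorphisms of $[0,1]$ with $S\phi_i\le0$. Put
$c_0=c$, $c_1=1-c$ and
\[
 f_i(y)=\phi_i\bigl(u_i(1-(1-y/c_i)^\alpha)\bigr),\qquad 0\le y\le c_i .
\]
The map $f$ with branches $f_-(y)=f_0(y)$ on $[0,c]$ and $f_+(y)=1-f_1(1-y)$ on
$[c,1]$ is a \key{Lorenz map} if $f_i(y)>y$ on $(0,c_i)$ for both $i$. Note that
$Sf<0$. We call the coordinates $y$ and $1-y$ \key{chart} $0$ and \key{chart}
$1$, so that $f_i$ is branch $i$ read in chart $i$. We write
\[
 z_i=f_i(c_i),\quad d_i=z_i-c_i,\quad g_i=f_i^{-1},\quad \chi_i=\phi_i^{-1},
 \quad \hat c=\min\{c_0,c_1\}.
\]
Branch $i$ is \key{full} if $z_i=1$ and \key{trivial} if $d_i=0$.

The space $\Lo$ of Lorenz maps consists of the tuples
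$(u_0,u_1,c,\phi_0,\phi_1)$, with the uniform topology on $N\phi_i$. In the
$C^1$--topology the $\phi_i$ are only required to converge in $C^1$. The open
subset $\Lo_\delta$ is defined by $\|\phi_0\|,\|\phi_1\|<\delta$. These are the
spaces of \cite{MW16}, with trivial branches admitted.

\subsection{Renormalization}

Let $a,b\ge2$ and put $n_0=b$, $n_1=a$, $F_0=f_+^a\circ f_-$,
$F_1=f_-^b\circ f_+$. We call $f$ \key{$(a,b)$--renormalizable}, or simply
renormalizable, if there is an interval $C=[l,r]\subset(0,1)$ whose first-return
map equals $F_0$ on $C_0=[l,c]$ and $F_1$ on $C_1=[c,r]$, and becomes a Lorenz
map when $C$ is rescaled to $[0,1]$. This map is $f'=\R f$, and primes will mark
its data. Thus $C_j$ is mapped once by branch $j$ and then $n_i$ times by
branch~$i$.

Let $\Y$ be the set of Lorenz maps with no trivial branch such that
\begin{equation}\label{Y}
 1-z_j\le g_i^{n_i}(c_i),\qquad j=0,1,
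\end{equation}
that is, $F_1(c)\le c\le F_0(c)$. The next lemma is standard, cf.\ \cite{MdM01}.

\begin{lemma}[Return interval]\label{return}
For $f\in\Y$ the maps $F_0$ and $F_1$ have unique fixed points $l<c$ and $r>c$
other than $c$, and these depend continuously on $f$. A Lorenz map is
renormalizable iff it lies in $\Y$ and $F_0(c),F_1(c)\in[l,r]$.\footnote{No
larger interval gives a renormalization, so $\R$ is the operator of \cite{MW16}.
One that contains $f_\pm^{-1}(c)$ has a return time equal to $1$, which forces
it to be $[0,1]$. Any other has the return times of $C$, hence its endpoints.}
\end{lemma}

\begin{proof}
The domain of $F_0$ is an interval $[l_0,c]$ with
$F_0(l_0)=f_+(c)\le f_-^{-1}(c)<l_0$. Since $F_0(c)\ge c$ and $DF_0(c)=0$, there
is a fixed point $l\in(l_0,c)$. The mean slope of $F_0$ on either side of any
such point is at least $1$, so $DF_0(l)>1$ by the minimum principle. Hence $l$
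is unique, it depends continuously on $f$, and $F_0(y)>y$ on $(l,c)$. The same
applies to $r$.

The stated conditions are clearly necessary. They are sufficient because
$f_+(r)\le f_-^{-1}(c)<l$ and likewise $f_-(l)>r$, so that the intervals
$f_\pm^{-k}(C)$, $k\ge1$, are disjoint from~$C$.
\end{proof}

Let $\ell=|C|$ and
\[
 H_i(y)=1-\chi_j\bigl(1-g_i^{n_i}(y)\bigr),\qquad h_i(s)=c_i+\ell(c_j'-s).
\]
The map $H_i$ is increasing on $[0,z_i]$, with $H_i(0)=0$ and $SH_i\ge0$. The
map $h_i$ identifies $[0,1]$, in chart $j$ of $f'$, with $C$ in chart $i$ of
$f$. That $F_j$ rescales to $f_j'$ means
\begin{equation}\label{conj}
 H_i\circ h_i\circ f_j'(s)=1-u_j+u_j\bigl(\ell(c_j'-s)/c_j\bigr)^\alpha,
 \qquad 0\le s\le c_j'.
\end{equation}
As in \cite{MW16}, $\chi_j'$ is defined on all of $[0,1]$ by normalizing
$H_i\circ h_i$. That is, $H_i\circ h_i=H_i(h_i(0))-V_i\chi_j'$ where
$V_i=H_i(h_i(0))-H_i(h_i(1))$. Comparing the two sides of \eqref{conj} gives the
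\key{renormalization equations}
\begin{align}
 1-u_j&=(1-u_j')H_i(h_i(0))+u_j'H_i(h_i(1)),\label{R1}\\
 u_j(\ell c_j'/c_j)^\alpha&=u_j'V_i,\label{R2}\\
 N\chi_j'&=-\ell\,NH_i\circ h_i.\label{R3}
\end{align}
Together with Lemma~\ref{return} they show that $\R$ is continuous. Conversely,
suppose that $f,f'\in\Lo$ and $\ell>0$ satisfy them for both $j$, with
$h_i([0,1])\subset(0,z_i)$. Then \eqref{conj} holds, and Lemma~\ref{return}
shows that $f$ is renormalizable with $\R f=f'$.

\section{Technical lemmas}\label{technical}

This section contains the real bounds, which hold for every position of the
critical point. Put
\[
 \lambda=\alpha e^{-\delta}>1,\quad \nu=\alpha e^{\delta},\quad
 m=\min\{a,b\},\quad A_i=n_i\log(\alpha/c_i).
\]
From now on $m$ is large. The letter $K$, and the constants in $O(\cdot)$, stand
for various large constants depending only on $\alpha$ and $\delta$.

\subsection{A fundamental lemma}

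Distances are best measured logarithmically from the critical value. In the
following lemma we drop the index of the branch.

\begin{contr}
Consider a branch with $\|\phi\|\le\delta$ and $z\ge c$. Then
\begin{equation}\label{power}
 (1-y/c)^\nu\le1-f(y)/z\le(1-y/c)^\lambda,\qquad 0\le y\le c,
\end{equation}
and in particular $f(y)>y$ on $(0,c)$. The inverse $g$ contracts the metric
$dy/(z-y)$ on $[0,z)$ by the factor $\mu=c/(\lambda z)\le1/\lambda$.
Consequently
\begin{equation}\label{back}
 Dg^k(y)\le\frac{\mu^kz}{z-y},\qquad g^k(y)\le\frac{\mu^kzy}{z-y}.
\end{equation}
\end{contr}

\begin{proof}
By the mean-value theorem, $(c-y)Df(y)/(z-f(y))$ is $\alpha$ times a ratio of
two values of $D\phi$. Hence
\[
 \frac{\lambda}{c-y}\le\frac{Df(y)}{z-f(y)}\le\frac{\nu}{c-y}.
\]
Integration gives \eqref{power}. The contraction follows from the first
inequality and $(z-y)/(c-y)\ge z/c$. It implies the first bound in \eqref{back},
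and the second is obtained by integrating.
\end{proof}

We use this to keep the critical values away from the critical point.

\begin{expan}
If $f\in\Y\cap\Lo_\delta$, then $d_i\ge\hat c/2$ and $c_i-g_i(c_i)\ge\hat c/4$.
If $f$ is also renormalizable, then
\begin{equation}\label{small}
 \max\{1-z_j,\ |C_j|^\nu\}\le2(c_i/\hat c)\,e^{-A_i/K}.
\end{equation}
\end{expan}

\begin{proof}
By \eqref{power}, $1-g_i(y)/z_i\ge1-g_i(y)/c_i\ge(1-y/z_i)^{1/\lambda}$.
Iterating this and using \eqref{Y} and $\lambda^m\ge2$ we get
\[
 d_j\ge c_i-g_i^{n_i}(c_i)\ge c_i\sqrt{d_i/z_i},\qquad j=0,1.
\]
Take $j$ with $d_j\le d_i$. Then $d_i/z_i\ge d_j/(c_i+d_j)$, so
$d_j(c_i+d_j)\ge c_i^2$ and $d_j\ge c_i/2$. Thus $d_0,d_1\ge\hat c/2$. It
follows for both $i$ that $c_i-g_i(c_i)\ge c_id_i/z_i\ge\hat c/4$.

If $c_i\le\frac12$, the displayed inequality with $i$ and $j$ exchanged gives
$z_i\ge d_i\ge\frac12\sqrt{c_i/2}$. So in all cases
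$\mu_i\le\min\{1/\lambda,3\sqrt{c_i}\}$, whence $\mu_i\le(c_i/\alpha)^{1/K}$.

In chart $i$ the interval $f(C_j)$ begins at $1-z_j$ and lies below
$g_i^{n_i-1}(c_i)$, which is at most $2(c_i/\hat c)\mu_i^{n_i-1}$ by
\eqref{back}. By \eqref{power} its length is at least
$z_j(|C_j|/c_j)^\nu\ge|C_j|^\nu$. This proves \eqref{small}.
\end{proof}

In particular, $\Y\cap\Lo_\delta$ and the set of renormalizable maps in
$\Lo_\delta$ are closed in~$\Lo_\delta$.

\subsection{Controlling Koebe space}

The return interval is small even in comparison with the shorter branch.

\begin{lemma}[Koebe space]\label{space}
As $m\to\infty$, $|C|/\hat c\to0$ uniformly over all renormalizable
$f\in\Lo_\delta$.
\end{lemma}

\begin{proof}
By symmetry assume $c\le\frac12$. Then \eqref{small} gives
\begin{equation}\label{C1}
 |C_1|\le Kc^{b/K}.
\end{equation}
So $|C_1|/c\to0$, and in particular $r\le2c$. It remains to show that $\tau=l/c$
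tends to~$1$.

Let $w=f_+(c)$. Since $g_0(c)<l$ and $z_0/d_0\le3$, \eqref{back} gives
$w\le g_0^{b-1}(l)\le3\lambda^{1-b}l\le l/2$. The map $f_+^{-1}$ contracts the
metric $dy/(y-w)$ by $1/\lambda$, and $[f_0(l),z_0]\subset f_+^{-a}(C)$.
Therefore
\[
 \log\frac{z_0}{f_0(l)}\le\log\frac{z_0-w}{f_0(l)-w}
 \le\lambda^{-a}\log\frac{r-w}{l-w}\le\lambda^{-a}\log\frac4\tau .
\]
Combining this with \eqref{power},
\[
 (\tau/4)^{\lambda^{-a}}\le1-(1-\tau)^\nu\le\nu\tau .
\]
As $\lambda^{-a}\le\frac12$, the outer inequality gives $\tau\ge1/(4\nu^2)$. So
the left-hand side tends to $1$, and the first inequality forces $\tau\to1$.
\end{proof}

\subsection{Controlling the critical point}

A critical point near one end of the interval is sent much nearer to the other.

\begin{flip}
There is $\gamma=\gamma(a,b)\in(0,\frac12)$ such that for renormalizable
$f\in\Lo_\delta$, $c_i<\gamma$ implies $c_j'\le c_i^2$.
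\end{flip}

\begin{proof}
By symmetry let $c=c_0\le\frac12$, so that $Df_+\le2\nu$. By \eqref{power},
\[
 |C_0|\le|F_0(C_0)|\le(2\nu)^a(|C_0|/c)^\lambda ,
\]
so $|C_0|\ge K^{-a}c^K$. With \eqref{C1} this gives
$c_1'\le|C_1|/|C_0|\le K^ac^{b/K-K}\le K^ac^3$, because $b$ is large. Take
$\gamma=K^{-a-b}$.
\end{proof}

\section{Applications}\label{appl}

We now derive three propositions from the real bounds and assemble them into the
Coexistence Theorem.

\begin{proposition}[Distortion invariance]\label{invariance}
If $f\in\Lo_\delta$ is renormalizable, then $\R f\in\Lo_\delta$.
\end{proposition}

\begin{proof}
Since $SH_i\ge0$, the positive function $(DH_i)^{-1/2}$ is concave on $(0,z_i)$.
This gives the Koebe estimate $|NH_i(y)|\le2/\min\{y,z_i-y\}$. By \eqref{R3} and
the Expansion Lemma, $\|\chi_j'\|\le2\ell/(\hat c/2-\ell)$, which tends to $0$
by Lemma~\ref{space}.
\end{proof}

The second proposition justifies calling $\T$ a topological class.

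\begin{proposition}[Topological class]\label{class}
For $f\in\T$ the preimages of $c$ are dense. Any two maps in $\T$ are
topologically conjugate.
\end{proposition}

\begin{proof}
Let $C^1\supset C^2\supset\cdots$ be the successive return intervals. By
Proposition~\ref{invariance} and Lemma~\ref{space}, $|C^k|\to0$. Suppose that
$J$ is a maximal open interval free of preimages of $c$. Preimages accumulate at
$0$, at $1$ and at the endpoints of every $C^k$. So $\bar J\subset(0,1)$, and
each iterate of $J$ lies either inside or outside $C^k$. Let $J_s\supset J$ be
the maximal interval on which $f^s$ is a diffeomorphism. These intervals
decrease to $J$, so the hyperbolic length of $J$ in $J_s$ tends to infinity.
Then so does that of $f^s(J)$ in $f^s(J_s)$. We will contradict this.

Let $s$ be so large that both endpoints of $J_s$ are preimages of $c$, and
suppose that $J,\dots,f^{s-1}(J)$ lie outside $C^k$. For some $q<s$ the right
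endpoint of $f^q(J_s)$ is $c$, and then $f^q(J_s)$ contains $C_0^k$ to the right
of $f^q(J)$. Hence $f^s(J_s)$ ends with $f^p(C^k_0)$, $p=s-q$, to the right of
$f^s(J)$. Here $p$ is at most the return time of $C_0^k$, since at that time its
image covers $c$. The same holds on the left, with $C_1^k$.

If the orbit of $J$ never enters some $C^k$, only finitely many intervals
$f^p(C_j^k)$ occur, and the hyperbolic lengths stay bounded.

Otherwise let $s$ be the first entry time of $J$ into $C^k$, which tends to
infinity with $k$. Now $p$ is less than the return time, since at that time the
image of $C_0^k$ contains the left endpoint of $C^k$. Rescale $C^{k-1}$ to
$[0,1]$ and use the notation of \S\ref{prelim} for $\R^{k-1}f$. The image of
$J_s$ ends either beyond $1$ or at one of the first $a$ points of the orbit of
$c$ from the left. In both cases it reaches $f_+^{-1}(c)$, and by symmetry it
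reaches $f_-^{-1}(c)$. These points are at distance at least $\hat c/4$ from
$c$, while the image of $J$ lies in $C$ and $|C|\le\hat c/8$. So the hyperbolic
lengths are bounded along these times. This proves density.

The critical orbits never hit $c$, and their itineraries are generated by the
substitution $0\mapsto01^a$, $1\mapsto10^b$. They determine which finite
itineraries are followed by preimages of $c$, and these preimages are ordered
lexicographically. Matching the preimages for two maps in $\T$ thus gives an
equivariant order isomorphism between dense sets, which extends to a conjugacy.
\end{proof}

Call a continuous family in $\Lo_\delta$, with parameter $x\in[0,1]^2$,
\key{spanning} if branch $i$ is full when $x_i=0$ and trivial when $x_i=1$.

\begin{proposition}[Spanning families]\label{spanning}
Every spanning family meets $\T$.
\end{proposition}

\begin{proof}
For $j=0,1$ consider the disjoint closed subsets of $\Lo_\delta$
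\[
 \mathcal A_j=\{z_j=1\}\cup\{f\in\Y: F_j(c)\notin(l,r)\},\qquad
 \mathcal B_j=\{1-z_j\ge g_i^{n_i}(c_i)\}.
\]
They contain the maps whose branch $j$ is full and trivial, respectively. A map
outside all four sets is renormalizable, by Lemma~\ref{return}. If
$f\in\mathcal A_j$ is renormalizable, branch $j$ of $\R f$ is full; if
$f\in\mathcal B_j$ is renormalizable, it is trivial. So each of the four sets is
forward invariant under $\R$.

Fix $k$. Let $\mathcal A_j^k$ and $\mathcal B_j^k$ be the sets of parameters
whose maps reach $\mathcal A_j$ and $\mathcal B_j$ in fewer than $k$
renormalizations. They are closed and disjoint, and contain opposite sides of
the square. By the Poincar\'e--Miranda theorem the two functions
$\dist(x,\mathcal A_j^k)-\dist(x,\mathcal B_j^k)$ have a common zero. It lies in
none of the four sets, so its map is $k$ times renormalizable. The parameters
with this property form a decreasing sequence of compact sets, whose
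intersection is therefore nonempty.
\end{proof}

\begin{proof}[Proof of the Coexistence Theorem]
The first statement is Proposition~\ref{class}. Let $\U$ be the set of $f\in\T$
such that some $\R^kf$ lies in $\Lo_\delta$ and has $\hat c<\gamma$. It is open
in $\T$ because $\R$ is continuous. It is nonempty by
Proposition~\ref{spanning}, applied to the family $u_i=1-x_ic_j$,
$\phi_i=\mathrm{id}$, with a fixed $c<\gamma$.

For $f\in\U$, Proposition~\ref{invariance} allows us to apply the Flipping Lemma
at every step from some point on, so the renormalizations degenerate. For
$f\in\T\setminus\U$, all but finitely many $\R^kf$ lie in $\Lo_\delta$ and have
$\hat c\ge\gamma$, so the Arzel\`a--Ascoli theorem applies. Finally,
Theorem~\ref{fixedpoint} below provides $f^\star\in\T$. It is not in $\U$, since
its critical point does not move.
\end{proof}

\section{Derivative estimates}\label{derivative}

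In this section we solve each renormalization equation for the variable that it
determines stably. Crude estimates suffice, because the gains are exponential in
the return times and the losses are not. Put
\[
 n=\max\{a,b\},\qquad \omega=nm^{-1/2},\qquad \eps=\exp(-nm^{-1/4}).
\]
Call a function \key{tame} if its size and its Lipschitz constant are at most
$e^{K\omega}$, and \key{tiny} if both are at most $e^{-n/K}$. For any given $K$
and large $m$ we have $n\le e^\omega$ and $e^{-n/K}<\eps$, and
$\eps e^{K\omega}\to0$ as $m\to\infty$. Sums of $O(n)$ tame functions are tame,
as are products and compositions of boundedly many. A tame function times a tiny
one is tiny. The exponential of a tame function is tame if that function is at
most $K\omega$, and tiny if it is at most $-n/K$. Distances in products are
maxima over the coordinates.

\subsection{Coordinates}

We describe the diffeomorphisms by $\eta_i=N\chi_i$. Let $\E$ be the set of
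pairs $\eta=(\eta_0,\eta_1)$ of $C^1$--functions on $[0,1]$ with
\[
 |\eta_i|\le\eps,\qquad |D\eta_i|\le\eps,\qquad \Lip(D\eta_i)\le\eps,\qquad
 D\eta_i\ge\tfrac12\eta_i^2 .
\]
We give $\E$ the \emph{uniform} norm, in which it is convex and compact. The
last condition says that $S\phi_i\le0$, and the first gives
$\|\phi_i\|\le2\eps$. Since $D\chi_i$ is proportional to $\exp\int_0^y\eta_i$,
the values $\chi_i(y)$ and $\log D\chi_i(y)$ are $K$--Lipschitz in $(\eta,y)$.
So is $\eta_i(y)$, because
\begin{equation}\label{eval}
 |\eta_i(y)-\tilde\eta_i(\tilde y)|\le\|\eta-\tilde\eta\|+\eps|y-\tilde y| .
\end{equation}

We replace $(u_0,u_1,c)$ by
\[
 x_i=\frac{1-u_i}{1-\chi_i(c_i)}\in[0,1]
 \qquad\text{and}\qquad
 \xi=\xi_0-\xi_1,\quad\text{where }\xi_i=\log\frac{c_i^\alpha}{u_i}.
\]
Branch $i$ is full iff $x_i=0$ and trivial iff $x_i=1$. Let $t=\log(c_0/c_1)$.
For fixed $x$ and $\eta$ we have $|\xi|\le\log3$ at $t=0$. Since
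$u_i\ge\chi_i(c_i)\ge e^{-\eps}c_iD\chi_i(c_i)$, we also have
\begin{equation}\label{xit}
 \partial_t\xi=\alpha-c_0c_1\sum_i\frac{x_iD\chi_i(c_i)}{u_i}
 \in[\alpha-e^\eps,\alpha].
\end{equation}
So $(x,\xi,\eta)$ are coordinates. By the Contraction Lemma the box
\[
 P=[0,1]^2\times[-\omega,\omega]\times\E
\]
is a subset of $\Lo_\delta$. By \eqref{xit}, $|t|\le K\omega$ on $P$, and $c_i$,
$u_i$, their reciprocals and their logarithms are tame. Moreover,
$\log(\alpha/c_0)$ and $\log(\alpha/c_1)$ are comparable to $1+\max\{-\xi,0\}$
and $1+\max\{\xi,0\}$. Thus $\xi$ determines $A_0$ and $A_1$ up to bounded
factors.

The difference $A_0-A_1$ decreases from $+\infty$ to $-\infty$ as $c$ runs
through $(0,1)$. Let $I$ be the interval of values of $\alpha t$ for which
\[
 |A_0-A_1|\le\tfrac12n\log\alpha ,
\]
and put
\[
 P_0=[0,\eps]^2\times I\times\E .
\]
The larger of $A_0,A_1$ is always at least $n\log\alpha$, and the smaller is at
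most $n\log2\alpha$. Hence $\alpha t\in I$ implies $n/K\le A_i\le Kn$, so that
$|t|\le Kn/m$. In particular $I\subset[-\omega/2,\omega/2]$ and $P_0\subset P$.
On $P_0$ we have $u_i\ge1-\eps$ and $\xi=\alpha t+O(\eps)$. Since
$\xi=\alpha t$ when $x=0$, we also obtain
\begin{equation}\label{Abig}
 A_i\ge n/K\qquad\text{for all $f\in P$ with $\xi\in I$.}
\end{equation}

\subsection{The long inverse branches}

Let $\Omega_i$ be the convex set of all $(u_0,u_1,c,\eta,y)$ with
$u_0,u_1\in[1-\eps,1]$, $|t|\le\omega$, $\eta\in\E$ and $0\le y\le c_i+\eps$.
The following lemma is all that we need to know about $H_i$. Its last statement
is the source of the third unstable direction.

\begin{lemma}\label{long}
On $\Omega_i$ the following hold.
\begin{enumerate}
\item $\log DH_i(y)=-A_i+O(\omega)$.
\item $\log DH_i(y)$ and $NH_i(y)$ are tame, and $DNH_i$ is tame as a function
 of $y$.
\item If $u_0$, $u_1$, $\eta$ and $y-c_i$ are fixed, $\log DH_i(y)$ increases
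 with $c_i$ at a rate of at least $n_i/c_i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$ from the data of the branch and let $\zeta=\chi(y)/u$. Then
$g(y)=c(1-(1-\zeta)^{1/\alpha})$ and
\begin{equation}\label{Dg}
 \log Dg(y)=\log\frac c\alpha+\log\frac{D\chi(y)}u
 +\Bigl(1-\frac1\alpha\Bigr)\log\frac1{1-\zeta}.
\end{equation}
Both $c$ and $1-c$ are at least $e^{-\omega}/2$, which is much larger than
$\eps$. So $1-\zeta$ and $z-y$ are at least $e^{-\omega}/4$. It follows that
$g(y)$, $\log Dg(y)$ and $Ng(y)$ are tame, and that $DNg$ is tame in $y$. The
points $y_k=g^k(y)$ stay in $[0,c+\eps]$, and
\begin{equation}\label{DH}
 \log DH_i(y)=\sum_{k<n_i}\log Dg(y_k)+\log D\chi_j(1-y_{n_i}).
\end{equation}

(1) The lower bound follows from \eqref{Dg} and \eqref{DH}, as $n\eps\le1$. The
Contraction Lemma, with $2\eps$ in place of $\delta$, gives
$Dg^k(y)\le4e^\omega\mu^k$ with $\mu=(c/\alpha)e^{O(\eps)}<1$. This proves the
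upper bound.

(2) Let a dot denote the derivative along a segment of unit speed in $\Omega_i$.
Then
\[
 \dot y_k=Dg^k(y)\,\dot y+\sum_{s=1}^kDg^{k-s}(y_s)\,\dot g(y_{s-1}).
\]
All factors are at most $e^{K\omega}$, so $y_k$ is tame, uniformly in $k\le n$.
Hence the following are tame in turn:
\[
 \log Dg^k=\sum_{s<k}\log Dg(y_s),\qquad Dg^k,\qquad
 Ng^k=\sum_{s<k}Ng(y_s)\,Dg^s ,
\]
and $D^2g^k=Ng^k\,Dg^k$. Differentiating the last sum in $y$ shows that $DNg^k$
is tame in $y$. Passing from $g^{n_i}$ to $H_i$ adds one term of the same kind
to each sum.

(3) The value $g(y)$ increases with both $c$ and $y$, so every $y_k$ increases.
Hence so does the last term of \eqref{Dg} at every $y_k$. The first terms
contribute $n_i/c$ to the derivative of \eqref{DH}. Each remaining term changes
at a rate of at most $\eps|\dot y_k|$, and these rates add up to less than $1$.
\end{proof}

In particular, where $A_i\ge n/K$, the function $DH_i(y)$ is tiny, and so is
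$H_i(y)=y\int_0^1DH_i(sy)\,ds$.

\subsection{The implicit form of renormalization}

For $f\in P_0$ and $0\le\ell\le\eps$ put
\[
 \Lambda_i=\log\int_0^1DH_i(h_i(s))\,ds ,
\]
so that $V_i=\ell e^{\Lambda_i}$. By Lemma~\ref{long},
$\Lambda_i=-A_i+O(\omega)$, and $\Lambda_i$ is a tame function of $f$,
$\ell c_0'$ and $\ell c_1'$. Equation \eqref{R2} reads
$(\alpha-1)\log\ell=\Lambda_i+\xi_j-\xi_j'$. Its two instances are equivalent to
\begin{equation}\label{ellxi}
 \ell=\exp\frac{\Lambda_1+\xi_0-\xi_0'}{\alpha-1},\qquad
 \xi'=\xi+\Lambda_1-\Lambda_0 .
\end{equation}
We first check that renormalizable maps fall within this range.

\begin{lemma}\label{range}
If $f\in P$ is renormalizable and $\xi\in I$, then $x_0,x_1,\ell\le e^{-n/K}$.
In particular $f\in P_0$. Moreover, $\eta'\in\E$ and $\|\eta'\|\le e^{-n/K}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{small} and \eqref{Abig}, since
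$1/\hat c\le e^{K\omega}$ and $x_j\le4(1-z_j)/\hat c$. The last follows from
\eqref{R3}, Lemma~\ref{long}(2) and $SH_i\ge0$.
\end{proof}

\begin{proposition}[Implicit form]\label{implicit}
There are maps $X$, $\Xi$, $E$ from $P_0\times P$ to $[0,\eps]^2$, $\mathbb R$,
$\E$, and a number $M=e^{K\omega}$, with the following properties.
\begin{enumerate}
\item For $(f,f')\in P_0\times P$, the map $f$ is renormalizable with $\R f=f'$
 iff
 \[ x=X(f,f'),\qquad \xi'=\Xi(f,f'),\qquad \eta'=E(f,f'). \]
\item $X$ and $E$ are $\eps$--Lipschitz. The map $\Xi$ is $M$--Lipschitz in $f$
 and $\eps$--Lipschitz in $f'$.
\item As a function of $\xi\in I$ alone, $\Xi$ decreases with slope at most
 $-6$, and its range contains $[-\omega,\omega]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Abig}, the right-hand side of the first equation in \eqref{ellxi} is a
tiny function of $(f,f',\ell)\in P_0\times P\times[0,\eps]$. So this equation
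has a unique solution $\ell=\ell(f,f')\in(0,\eps]$, which is itself tiny.
Substitute this solution everywhere and define
\begin{gather*}
 X_j=\frac{(1-u_j')H_i(h_i(0))+u_j'H_i(h_i(1))}{1-\chi_j(c_j)},\\
 \Xi=\xi+\Lambda_1-\Lambda_0,\qquad E_j=-\ell\,NH_i\circ h_i .
\end{gather*}
By Lemma~\ref{long}, $X$ and $E$ are tiny. Clearly $X_j\ge0$, and $E\in\E$ as in
Lemma~\ref{range}. The function $\Xi$ is tame, and it depends on $f'$ only
through the tiny functions $\ell c_0'$ and $\ell c_1'$. This proves (2). The
equations in (1) restate \eqref{R1}--\eqref{R3}, and Lemma~\ref{range} shows
that a renormalizable map in $P_0$ has $|C|\le\eps$. This proves (1).

Now let $\xi$ increase at unit speed. By \eqref{xit}, $t$ increases at a speed
between $1/\alpha$ and $K$. Since $x_i\le\eps$ and $\ell$ is tiny, $u_i$ and
$h_i(s)-c_i$ move at speed $O(\eps)$, so their effect on the slope of $\Xi$
tends to $0$ as $m\to\infty$. As $dc_0/dt=c_0c_1=-dc_1/dt$, Lemma~\ref{long}(3)
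shows that this slope is at most
\[
 2-\frac{c_0c_1}\alpha\Bigl(\frac b{c_0}+\frac a{c_1}-2\Bigr)
 \le2-\frac{m-1}\alpha\le-6 .
\]
Finally, $\Xi=A_0-A_1+O(\omega)$. At the endpoints of $I$ this equals
$\pm\frac12n\log\alpha+O(\omega)$, and $n/\omega=\sqrt m$ is large.
\end{proof}

\section{Existence of fixed points}\label{fixed}

The coordinate $\xi$ is expanded, so we solve its equation backward. By
Proposition~\ref{implicit}(3) there is a unique $Y(f,f')\in I$ such that
replacing $\xi(f)$ by $Y(f,f')$ makes $\Xi$ equal to $\xi'$. Thus
\begin{equation}\label{cross}
 \R f=f'\iff(x,\xi,\eta')=(X,Y,E)(f,f').
\end{equation}
Writing $\Delta$ for increments, parts (2) and (3) of the proposition give
\[
 6|\Delta Y|\le M\max\{|\Delta x|,\|\Delta\eta\|\}+|\Delta\xi'|+\eps|\Delta f'| .
\]
Give $P$ the metric $d=\max\{M|\Delta x|,|\Delta\xi|,M\|\Delta\eta\|\}$. Since
$M\eps\le\frac12$, we conclude that
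\begin{equation}\label{half}
 (X,Y,E)\colon P_0\times P\to P_0\quad\text{is $\tfrac12$--Lipschitz for $d$.}
\end{equation}

\begin{theorem}[Existence of fixed points]\label{fixedpoint}
$\R$ has exactly one fixed point $f^\star=(x^\star,\xi^\star,\eta^\star)$ in
$P_0$.
\end{theorem}

\begin{proof}
The map $f\mapsto(X,Y,E)(f,f)$ is a contraction of the complete space $P_0$. By
\eqref{cross} it has the same fixed points as $\R$.
\end{proof}

When $\xi^\star$ is replaced by an endpoint of $I$, $\Xi$ changes from
$\xi^\star\in[-\omega/2,\omega/2]$ to a value of modulus at least $\omega$. Hence
\begin{equation}\label{interior}
 [\xi^\star-1/M,\ \xi^\star+1/M]\subset I .
\end{equation}

\section{Unstable manifolds}\label{unstable}

We now apply the same contraction to backward orbits. Let
$\Sigma=P\times P_0\times P_0\times\cdots$. A \key{history} is a sequence
$(p_k)_{k\ge0}\in\Sigma$ with $\R p_{k+1}=p_k$ for all $k$. Define $\Wu$ to be
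the set of initial terms of histories.

\subsection{The unstable manifold}

A history is determined by the three expanding coordinates of its initial term.

\begin{theorem}\label{wu}
\leavevmode
\begin{enumerate}
\item For every $(x,\xi)\in[0,1]^2\times[-\omega,\omega]$ exactly one history
 starts at a map with these coordinates, and $\Wu$ is the graph of a Lipschitz
 map $(x,\xi)\mapsto\eta$.
\item The branch $\sigma\colon p_0\mapsto p_1$ of $\R^{-1}$ maps $\Wu$ into
 itself, fixes $f^\star$, and contracts $d$ by the factor $\frac12$.
\item $f^\star$ is an accumulation point of $\Wu\cap\T$.
\item Every backward orbit in $\Lo$ that stays close enough to $f^\star$ lies in
 $\Wu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $\Sigma$ the metric $\sup_kd(p_k,\tilde p_k)$. Transform a sequence by the
simultaneous substitutions
\[
 \bigl(x(p_{k+1}),\ \xi(p_{k+1}),\ \eta(p_k)\bigr)\leftarrow(X,Y,E)(p_{k+1},p_k),
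 \qquad k\ge0 .
\]
These replace all coordinates except $x(p_0)$ and $\xi(p_0)$. By \eqref{cross}
the fixed sequences are the histories. By \eqref{half} the transformation is a
contraction once $x(p_0)$ and $\xi(p_0)$ are prescribed. This gives existence
and uniqueness.

If two histories are at distance $\Delta$, then by \eqref{half} all substituted
coordinates differ by at most $\Delta/2$. So $\Delta$ is attained by $x(p_0)$ or
$\xi(p_0)$. This proves (1), and also (2), since the constant sequence $f^\star$
and the shift of a history are histories.

For (3), fix $\xi\ne\xi^\star$. The corresponding slice of $\Wu$ is a spanning
family, so it contains some $f\in\T$ by Proposition~\ref{spanning}. The maps
$\sigma^kf$ lie in $\Wu\cap\T$ and converge to $f^\star$. They differ from
$f^\star$, because $f$ does.

For (4), enlarge $\E$, and with it $P$ and $P_0$, by dropping the bounds on
$|D\eta_i|$ and $\Lip(D\eta_i)$. By Lemma~\ref{range} and \eqref{interior} the
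enlarged $P_0$ is a neighborhood of $f^\star$ in $\Lo$. The dropped bounds had
two uses. One was to reproduce the same bounds for $\eta'$ and $E$. The other
was to obtain the Lipschitz constant of $NH_i$, through \eqref{eval}, and
\eqref{eval} needs only one of $\eta,\tilde\eta$ to lie in the original $\E$. So
\eqref{cross} persists, and the estimate \eqref{half} holds between a backward
orbit in the enlarged $P_0$ and the history with the same initial $x$ and $\xi$.
Their distance $\Delta$ thus satisfies $\Delta\le\Delta/2$, and they coincide.
\end{proof}

\subsection{The strong unstable manifold}

Let $\theta=\sqrt\eps$ and
\[
 \Wuu=\bigl\{f\in\Wu:\ \sup\nolimits_k\theta^{-k}|\sigma^kf-f^\star|<\infty\bigr\},
\]
where $|\cdot|$ is the unweighted distance in $P$. This set is invariant under
$\sigma$. To see that it is full we use the following criterion of Martens and
de Melo, in the form in which \cite[Prop.~2.1]{MdM01} is applied in
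\cite[\S8.3]{MW16}.

\begin{fullfam}
Let a continuous family in $\Lo$ be parametrized by a closed square. Suppose
that the normalized critical values $(d_0/c_1,d_1/c_0)$ map the boundary of the
square to $\partial[0,1]^2$ with non-zero degree. Then the family is
topologically full: every Lorenz map with no trivial branch is essentially
conjugate, in the sense of \cite{MdM01}, to one of its members.
\end{fullfam}

\begin{theorem}\label{wuu}
\leavevmode
\begin{enumerate}
\item $\Wuu$ is the graph of a Lipschitz map $[0,1]^2\to I\times\E$, and
 \begin{equation}\label{rate}
  |\sigma^kf-f^\star|\le\theta^k|x(f)-x^\star|,\qquad f\in\Wuu,\ k\ge0 .
 \end{equation}
\item $\Wuu$ is a topologically full family.
\item $\Wuu\cap\T=\{f^\star\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
This time we solve for $\xi$ forward. Let $p^\star$ be the constant history, let
$\rho(p,\tilde p)=\sup_k\theta^{-k}|p_k-\tilde p_k|$, and substitute
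\[
 \bigl(x(p_{k+1}),\ \xi(p_k),\ \eta(p_k)\bigr)\leftarrow(X,\Xi,E)(p_{k+1},p_k),
 \qquad k\ge0 .
\]
Only $x(p_0)$ is left unchanged, and the fixed sequences are again the
histories. By Proposition~\ref{implicit}(2), the substituted coordinates are
Lipschitz for $\rho$ with constant
\[
 \max\{\eps/\theta,\ M\theta+\eps\}\le1/M .
\]
Given $x\in[0,1]^2$, consider the nonempty complete set of $p\in\Sigma$ with
$x(p_0)=x$ and $\rho(p,p^\star)\le1$. After the substitution every $\xi(p_k)$ is
within $1/M$ of $\xi^\star$, hence in $I$ by \eqref{interior}. So this set is
contracted into itself. It therefore contains a history, and $\xi(p_0)\in I$ for
this history.

As in the previous proof, any two histories at finite $\rho$--distance from
$p^\star$ satisfy $\rho(p,\tilde p)=|x(p_0)-x(\tilde p_0)|$. This proves (1). In
particular $\Wuu$ is a spanning family. Its normalized critical values send the
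side $x_i=0$ into the side $d_i/c_j=1$, and the opposite side into the opposite
side. So the degree is one, and (2) follows.

For (3) we claim that if $f\in\Wuu$ is renormalizable, then $\R f\in\Wuu$ and
$\sigma\R f=f$. Since $\xi(f)\in I$, Lemma~\ref{range} gives $f\in P_0$,
$\ell\le\eps$ and $\eta'\in\E$. By \eqref{rate}, $|f-f^\star|\le\eps$. The
functions $\Lambda_i$ are tame, so comparing \eqref{ellxi} for $f$ and for
$f^\star$ gives $|\xi'-\xi^\star|\le\eps e^{K\omega}\le1$. Thus $\R f\in P$.
Placing $\R f$ in front of the history of $f$ yields a history at finite
$\rho$--distance from $p^\star$, which proves the claim.

If $f\in\Wuu\cap\T$, the claim gives $\R^kf\in\Wuu$ and $f=\sigma^k\R^kf$ for
all $k$. Hence $|f-f^\star|\le\theta^k$ for all $k$ by \eqref{rate}, and
$f=f^\star$.
\end{proof}

Theorems \ref{wu} and~\ref{wuu} together prove the Dimensional Discrepancy
Theorem.

\end{document}
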